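\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, mathtools, fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
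\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\unr}{unr}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cyc}{\mathrm{cy}}
\newcommand{\Cad}{C^{\mathrm{ad}}}
\newcommand{\Ctr}{C^{\mathrm{triv}}}
\newcommand{\Cst}{C^{\mathrm{str}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

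\title{Beilinson--Flach elements and the adjoint Selmer group of a modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Loeffler and Zerbes proved that the characteristic ideal of the adjoint Selmer group of an ordinary modular form, over the cyclotomic $\Zp$-extension, divides the $p$-adic $L$-function up to a power of $p$. We give a simpler proof. It uses Beilinson--Flach elements instead of classes on Hilbert modular surfaces, and it replaces Kolyvagin's derivative construction by an induction on polar divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

 \subsection{Setting}

  Let $f$ be a newform which is ordinary at an odd prime $p$. The main conjecture for the adjoint of $f$ \cite{CS87, Gre89} predicts that the symmetric square $p$-adic $L$-function generates the characteristic ideal of a Selmer group over the cyclotomic $\Zp$-extension. Loeffler and Zerbes \cite{LZ23} proved the predicted upper bound for this Selmer group, up to a power of $p$.

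  The obvious classes to use are the Beilinson--Flach elements for $f \otimes f$, which is a twist of $\ad f \oplus \mathbf{1}$. But their norm relations contain the Euler factor of the trivial summand, which vanishes modulo $p^n$ at every auxiliary prime $\ell \equiv 1 \bmod p^n$. For this reason \cite{LZ19} treats only non-trivial twists of $\ad f$, and \cite{LZ23} passes to a real quadratic field. The proof in \cite{LZ23} therefore needs Asai--Flach classes on a Hilbert modular surface, the $p$-adic Asai $L$-function with its reciprocity law, Krekov's factorisation of that function, and a theorem of Byeon on real quadratic fields. It also uses local multiplicity one at the bad primes, vanishing theorems for the cohomology of $\SL_2$, and a modified theory of Kolyvagin systems.

 \subsection{Overview of the results}

  We show that the Beilinson--Flach elements do suffice, and that none of the tools just listed is needed. There are three steps.

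  First, we let one factor of $f \otimes f$ move in a Hida family. The troublesome Euler factors then become non-zero functions of the weight, so they can be cancelled.

  Secondly, we consider the meromorphic function $\lambda$ which compares the bottom class with the determinant of the Selmer complex. The required bound says that $\lambda$ has no poles. A sequence of primes tending $p$-adically to $1$ supplies a new variable, and the norm relation says that $\lambda$ extends in this variable, so any pole extends too. We choose the primes so that the Selmer group has smaller dimension along the extended pole. This cannot go on for ever, so there is no pole. This argument, given in \S\ref{sect:tame}, is the main point of the paper.

  Finally, we run the argument on both sides of the functional equation. The missing Euler factors at the bad primes vanish at disjoint sets of characters on the two sides, so they can be ignored.

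  Apart from standard Hida theory, Iwasawa theory and Galois duality, and the basic properties of the $p$-adic $L$-function in the statement, we quote three results. They are the Beilinson--Flach classes with their reciprocity law \cite{KLZ17, LZ16}, Dasgupta's factorisation \cite{Das16}, and the vanishing of the Bloch--Kato group $H^1_{\mathrm{f}}(\QQ, \ad f)$. The first two are the older, split versions of the Asai inputs to \cite{LZ23}. The third is not used in \cite{LZ23}; it concerns only the trivial character. We do not construct an Euler system for $\ad f$ itself, and we do not control the power of $p$.

 \subsection{Relation to other work}

  A different Euler system for the adjoint, coming from $\operatorname{GSp}_4$, has been announced by Sangiovanni and Skinner (see \cite[\S 1.3]{LZ23}). The specialisation of Rankin--Selberg Selmer groups in families to the diagonal was studied by Palvannan \cite{Pal18}. The use of the functional equation to dispose of bad Euler factors is familiar from the construction of the $p$-adic $L$-function \cite{CS87, Sch88}.

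  Patching auxiliary primes goes back to \cite{TW95}, and we use Sweeting's language of ultraprimes \cite{Swe20}. Our choice of Frobenius elements follows the usual pattern of \cite{Rub00}. The closest precedent for \S\ref{sect:tame} is the work of Xu \cite{Xu26}, who builds on a manuscript of OpenAI and on work of Fan and Wan (see \cite[\S 1.7]{Xu26}). Xu also deduces a divisibility from tame norm relations without Kolyvagin derivatives. He works at the prime above $p$ of the Iwasawa algebra, where the Euler factors are units, and assumes residual irreducibility. Here the primes have residue characteristic zero, the Euler factors vanish at the points of interest, and the residual representation is reducible.

\section{Statement of the theorem}

 \subsection{Galois representations}

  Fix a cuspidal newform $f$ of weight $k + 2 \ge 2$, level $N$ and trivial character. Let $v$ be a prime of its coefficient field $L$ above an odd prime $p \nmid N$, and $\cO$ the ring of integers of $L_v$. Write $\cyc$ for the cyclotomic character, through which we view characters of $\Zp^\times$ as characters of $G_{\QQ}$. Let $\rho : G_{\QQ} \to \GL_2(\cO)$ be the representation attached to $f$, with determinant $\cyc^{-1-k}$. Let $T$ be the module of trace-zero endomorphisms of $\rho$, and $V = T[1/p]$. The trace form identifies $T$ with its dual.

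  Suppose that $f$ is ordinary at $v$, with unit root $\alpha$. Then $T$ has a decreasing $G_{\Qp}$-stable filtration $\sF^\bullet$ whose graded pieces are the characters
  \begin{equation}\label{eq:graded}
   \gr^0 = \unr(\alpha^2)\, \cyc^{-1-k}, \qquad \gr^1 = 1, \qquad \gr^2 = \unr(\alpha^{-2})\, \cyc^{1+k}.
  \end{equation}
  Since $\alpha$ has complex absolute value $p^{(k+1)/2}$, we have $\alpha^2 \ne 1$. So neither $\gr^0$ nor $\gr^2$ factors through $\cyc$.

 \subsection{$p$-adic $L$-functions}\label{sect:padicL}

  Let $\QQ^{\cyc}$ be the cyclotomic $\Zp$-extension of $\QQ$, let $\Gamma = \Zp^\times / \mu_{p-1}$ be its Galois group, and put $\Lambda = \cO[[\Gamma]]$. The letter $\sigma$ denotes a continuous character $\Gamma \to \overline{\QQ}_p^\times$. Every height one prime of $\Lambda$ not containing $p$ is the kernel of some $\sigma$. We write $\ord_\sigma$ and $\len_\sigma$ for valuation and length at this prime.

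  Let $L_p(\Sym^2 f, s)$ be Schmidt's primitive $p$-adic $L$-function \cite{Sch88}, \cite[\S 2.3]{LZ19}, normalised by the period of \cite[\S 2.3]{LZ23}. Here $s$ is a character of $\Zp^\times$, written additively. Put
  \[ \cL(\sigma) = L_p(\Sym^2 f, k + 2 + \sigma). \]
  This is the element $L_p(\ad f)^{\cyc} \in \Lambda$ of \cite{LZ23}. We use the following standard facts.
  \begin{itemize}
   \item $\cL \ne 0$, since it interpolates the non-zero values $L(\Sym^2 f \times \chi^{-1}, k + 2)$ for $\chi \ne 1$ of finite order.
   \item By the functional equation \cite[\S 10]{Das16}, the function $L_p(\Sym^2 f, k + 1 - \sigma)$ has the same order as $\cL$ at each $\sigma$.
   \item The Kubota--Leopoldt function $\zeta_p(1 + \sigma) = \zeta_p(-\sigma)$, in the conventions of \cite{Das16}, has a simple pole at $\sigma = 1$ (the trivial character) and no other zeros or poles.
  \end{itemize}

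 \subsection{The Selmer group}

  Put $A = \Hom(T, \mu_{p^\infty})$, and let $\sF^1 A$ be the annihilator of $\sF^2 T$. The Greenberg Selmer group $H^1_{\mathrm{Gr}, 1}(\QQ^{\cyc}, A)$ consists of the classes in $H^1(\QQ^{\cyc}, A)$ which vanish in $H^1(\QQ^{\cyc}_p, A / \sF^1 A)$ and are unramified (equivalently, trivial) at all other finite places. We write $X$ for its Pontryagin dual, with the contragredient action of $\Gamma$. Another choice of lattice in $V$ would not change $X[1/p]$.

 \subsection{The main theorem}

  \begin{introtheorem}\label{thm:main}
   Suppose that $f$ is ordinary and $p$-distinguished at $v$, and has big image: $\rho(G_{\QQ^{\mathrm{ab}}}) = \SL_2(\cO)$. Then $X$ is a torsion $\Lambda$-module, and $\operatorname{char}_\Lambda(X)$ divides $p^t \cL$ for some integer $t$.
  \end{introtheorem}

  This is Theorem A of \cite{LZ23}, where it is also assumed that $L_v / \Qp$ is unramified and that $L_v \ne \QQ_3$.

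\section{An Euler system for a deformation of the tensor square}

 \subsection{Selmer complexes}\label{sect:complexes}

  Let $\Sigma$ be the set of primes dividing $Np$. For a finite set $\Sigma' \supseteq \Sigma$, let $G_{\Sigma'}$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma'$ and $\infty$. Let $M$ be a $p$-adic $G_{\Sigma'}$-module with a $G_{\Qp}$-stable submodule $M^+$. Write $M^- = M / M^+$, and $M^\dagger$ for the Tate dual. In terms of continuous cochains, define
  \begin{align*}
   C_{\Sigma'}(M) &= \Cone\Big( C^\bullet(G_{\Sigma'}, M) \to C^\bullet(\Qp, M^-) \Big)[-1], \\
   C^\perp_{\Sigma'}(M) &= \Cone\Big( C^\bullet(G_{\Sigma'}, M^\dagger) \to C^\bullet(\Qp, (M^+)^\dagger) \oplus \bigoplus_{\ell \in \Sigma' - \{p\}} C^\bullet(\Ql, M^\dagger) \Big)[-1].
  \end{align*}
  A $1$-cocycle in either complex has an underlying global cocycle, which we denote by the same letter.

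  We recall three facts for $M$ finite. The first is Poitou--Tate duality \cite[\S 6.3]{Nek06}:
  \begin{equation}\label{eq:PT}
   H^j(C_{\Sigma'}(M)) \text{ is dual to } H^{3-j}(C^\perp_{\Sigma'}(M)).
  \end{equation}
  Now let $\ell \notin \Sigma'$ be a prime with $(\ell - 1) M = 0$, let $\varphi$ be a Frobenius at $\ell$, and let $t$ generate tame inertia. The complexes $C = C_{\Sigma'}(M)$ and $C' = C_{\Sigma' \cup \{\ell\}}(M)$ have the same $H^0$, and there is a localisation sequence
  \begin{multline}\label{eq:gysin}
   0 \to H^1(C) \to H^1(C') \xrightarrow{\, y \mapsto y(t) \,} M^{\varphi = 1} \to H^2(C) \to H^2(C') \\
   \to M / (\varphi - 1) M \to H^3(C) \to H^3(C') \to 0.
  \end{multline}
  Finally, the local invariants of a global cup product sum to zero, so
  \begin{equation}\label{eq:recip}
   \langle y(t), y'(\varphi) \rangle = 0 \qquad \text{for all } y \in H^1(C'),\ y' \in H^1(C^\perp_{\Sigma'}(M)).
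  \end{equation}

 \subsection{The Euler system classes}\label{sect:classes}

  Let $R$ be a power series ring over $\cO$, and $\bT$ a finite free $R$-module with a continuous $G_\Sigma$-action and a $G_{\Qp}$-stable direct summand $\bT^+$. Put $\bT_m = \bT \otimes_R R[(\ZZ / m)^\times]$, where $g \in G_{\QQ}$ acts on the second factor by the inverse of its image in $(\ZZ / m)^\times$.

  \begin{definition}\label{def:ES}
   An \emph{Euler system} for $\bT$ is a collection of classes $z_m \in H^1(C_{\Sigma \cup \{\ell \mid m\}}(\bT_m))$, for square-free $m$ coprime to some fixed multiple of $Np$, with the following property. The norm of $z_{m \ell}$ to level $m$ is $u z_m$, where $u \in R[(\ZZ / m)^\times]$ is congruent modulo $\ell - 1$ to a unit multiple of $\det(1 - \Frob_\ell \mid \bT_m)$.
  \end{definition}

  The Hida family through $f$ is \'etale over weight space at $f$. Restricting it to a small disc with coordinate $W$ gives a $G_\Sigma$-module $\bM$, free of rank two over $\cO[[W]]$, such that
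  \[ M_0 \coloneqq \bM / W \bM \cong \rho^*, \qquad \det \bM = \cyc^{1 + k} \nu, \quad \text{where } \nu = \exp(p^r W \log \cyc) \]
  for some $r \ge 0$. It has an unramified $G_{\Qp}$-quotient $\bM^-$ which is free of rank one \cite[\S 7]{KLZ17}. We are free to shrink the disc by substituting $pW$ for $W$.

  Define $\eta_0, \eta_1 : G_{\QQ} \to \Lambda^\times$ by requiring that their specialisations at $\sigma$ be
  \[ \eta_{0, \sigma} = \sigma^{-1}, \qquad \eta_{1, \sigma} = \cyc \cdot \sigma. \]
  These correspond to the two sides of the functional equation. For $i \in \{0, 1\}$, which we often omit from the notation, put
  \[ R = \Lambda[[W]], \qquad \bT = (M_0 \otimes \bM)(-1-k) \mathbin{\hat\otimes} \Lambda(\eta_i). \]
  Let $\bT^-$ be the rank one quotient given by $M_0^- \otimes \bM^-$, and $\bT^+$ its kernel. Then
  \begin{equation}\label{eq:split}
   \bT / W = (T \oplus \cO) \otimes \Lambda(\eta_i), \qquad \bT^+ / W = (\sF^1 T \oplus \cO) \otimes \Lambda(\eta_i).
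  \end{equation}
  Let $\theta = \eta_i^{-2} \nu^{-1}$, viewed as a character $\Zp^\times \to R^\times$.

  \begin{theorem}[Kings, Lei, Loeffler, Zerbes]\label{thm:BF}
   For each $c > 1$ coprime to $6Np$, the Beilinson--Flach classes form an Euler system $({}_c z_m)_m$ for $\bT$. For two such integers $c, d$, and $m$ coprime to both,
   \begin{equation}\label{eq:cd}
    d^2 \big(1 - \theta(d) [d]^2\big) \cdot {}_c z_m = c^2 \big(1 - \theta(c) [c]^2\big) \cdot {}_d z_m.
   \end{equation}
  \end{theorem}

  These are the classes of \cite[Theorem A]{KLZ17} and \cite[Theorem A]{LZ16}, with the first family specialised to $f$, rewritten using Shapiro's lemma. For their dependence on $m$ and $c$ see \cite[\S 3.4]{LLZ14}, \cite[\S\S 5, 8]{KLZ17} and \cite[\S 4]{GGX}. Their images in $H^1(\Qp, \bT_m^-)$ vanish by \cite[Proposition 8.1.7]{KLZ17} or \cite[\S 7.1]{LZ16}. Since $H^0(\Qp, \bT_m^-) = 0$, they lift uniquely to the Selmer complex.

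 \subsection{An explicit reciprocity law}

  Let $I$ be the augmentation ideal of $\Lambda$. The Coleman map for the trivial representation \cite[\S 8.2]{KLZ17} gives $\Lambda$-linear maps $\Col_i : H^1(\Qp, \Lambda(\eta_i)) \to I^{-1}$. For $i = 0$ there is an exact sequence
  \begin{equation}\label{eq:coleman}
   0 \to \Lambda / I \to H^1(\Qp, \Lambda(\eta_0)) \xrightarrow{\Col_0} \Lambda \to \Lambda / I \to 0.
  \end{equation}
  Projection to $M_0^- \otimes M_0^+$ defines a map $\bT^+ / W \to \Lambda(\eta_i)$. On the summand $\sF^1 T$ of \eqref{eq:split} it is the projection to $\gr^1 T$. Composing with this map and with localisation at $p$, we regard $\Col_i$ as a map on $H^1(C_\Sigma(\bT / W))$. Write $\bar z$ for ${}_c z_1 \bmod W$, and put
  \[ e_i = 1 - \eta_i(c)^{-2} \in \Lambda. \]

  \begin{theorem}[Kings--Loeffler--Zerbes, Dasgupta]\label{thm:ERL}
   Let $s = k + 2 + \sigma$ if $i = 0$, and $s = k + 1 - \sigma$ if $i = 1$. Up to a non-zero constant, $\Col_i(\bar z)$ is the function of $\sigma$ given by
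   \[ e_i \cdot \prod_{\ell \mid N} E_\ell(\ell^{-s}) \cdot L_p(\Sym^2 f, s) \cdot \zeta_p(s - k - 1), \]
   where $E_\ell(Y)$ is a polynomial dividing $\det\big(1 - Y \Frob_\ell^{-1} \mid (\rho \otimes \rho)^{I_\ell}\big)$.
  \end{theorem}

  The reciprocity law (\cite[Theorem B]{KLZ17}, \cite[Theorem 7.1.5]{LZ16}) expresses $\Col_i(\bar z)$ in terms of the imprimitive $p$-adic Rankin--Selberg $L$-function, and the main theorem of \cite{Das16} factors that function. Compare \cite[Theorem B and \S 2.4]{LZ19}.

  \begin{remark}
   Parts of this literature carry a standing assumption $p \ge 5$. For $p = 3$ we rely on \cite{LZ16}, which allows any $p > 2$, and on Dasgupta's formula as it is stated for all odd $p$ in \cite[\S 1.1]{AL}. We have not rederived these results. The arguments below apply to all odd $p$.
  \end{remark}

 \subsection{Local factors at bad primes}

  If the inertia group at some $\ell \mid N$ acts on $\rho$ by scalars, then it acts through a quadratic character of $\ZZ_\ell^\times$. Twisting $f$ by this character removes $\ell$ from the level. The twist preserves $T$ and the hypotheses of Theorem \ref{thm:main}, and changes $\cL$ only by a non-zero constant. So \emph{we assume from now on that inertia is non-scalar at every $\ell \mid N$}.

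  \begin{definition}
   A character $\sigma$ is \emph{$i$-good} if $H^0\big(\Ql, \End(\rho) \otimes \cyc \cdot \eta_{i, \sigma}^{-1}\big) = 0$ for all $\ell \mid N$.
  \end{definition}

  \begin{lemma}\label{lem:good}
   Every $\sigma$ is $0$-good or $1$-good, and the trivial character is $0$-good.
  \end{lemma}

  \begin{proof}
   For a character $\eta$ of $\Zp^\times$, define its weight $w(\eta)$ by $\log \eta(u) = w(\eta) \log u$. Suppose there is a non-zero $G_{\Ql}$-map $\rho \to \rho \otimes \eta$ for some $\ell \mid N$. We claim that $w(\eta) \in \{0, -1\}$.

   If $\eta(\ell)^2 = 1$, then $w(\eta) = 0$. Otherwise, comparing determinants shows that the map has rank one. Then $\rho|_{G_{\Ql}}$ is an extension of $\chi \eta$ by $\chi$, for some character $\chi$. As inertia is non-scalar, the extension class in $H^1(\Ql, \eta^{-1})$ is ramified. This forces $\eta^{-1}(\ell) = \ell$, so $w(\eta) = -1$.

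   Hence $w(\sigma) \in \{-1, -2\}$ if $\sigma$ is not $0$-good, while $w(\sigma) \in \{0, 1\}$ if $\sigma$ is not $1$-good.
  \end{proof}

  With $s$ as in Theorem \ref{thm:ERL} we have $(\rho \otimes \rho)(s) = \End(\rho) \otimes \cyc \cdot \eta_{i, \sigma}^{-1}$. So the factors $E_\ell(\ell^{-s})$ do not vanish at an $i$-good $\sigma$, and \S\ref{sect:padicL} gives the following.

  \begin{corollary}\label{cor:ERL}
   We have $\Col_i(\bar z) \ne 0$. If $\sigma$ is $i$-good, then
   \[ \ord_\sigma \Col_i(\bar z) = \ord_\sigma \cL + \ord_\sigma e_i - \begin{cases} 1 & \text{if } \sigma = 1, \\ 0 & \text{otherwise.} \end{cases} \]
  \end{corollary}

\section{Consequences of the big-image assumption}

 \subsection{The generic representation}

  \begin{lemma}\label{lem:dense}
   The representation $M_0 \otimes \bM$ is absolutely irreducible over $\Frac \cO[[W]]$. Moreover, if $c, d$ are distinct primes different from $p$, there is $g \in G_{\QQ(\mu_{p^\infty})}$ which fixes all $p$-power roots of $c$, moves the $p$-th roots of $d$, and satisfies $\det(1 - g \mid \bT) \ne 0$.
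  \end{lemma}

  \begin{proof}
   Consider the Zariski closure of the image of $G_{\QQ}$ in $\PGL(M_0) \times \PGL(\bM)$, over an algebraic closure of $\Frac \cO[[W]]$. By big image, neither projection of this image is virtually solvable, so the closure surjects onto each factor. By Goursat's lemma it is either the whole product or the graph of an isomorphism. In the second case $\operatorname{tr}^2 / \det$ on $\bM$ would be independent of $W$. This is false on inertia at $p$, where the eigenvalues are $1$ and $\cyc^{1 + k} \nu$.

   So the second derived subgroup $G''$ of $G_{\QQ}$ has Zariski-dense image in $\SL_2 \times \SL_2$, which gives the first claim. Choose $g_1$ with the required action on roots of $1$, $c$ and $d$; this is possible because $\QQ(\mu_{p^\infty}, c^{1/p^\infty})$ is unramified at $d$. Every element of $g_1 G''$ acts in the same way on these roots. This coset is dense in $\SL_2 \times \SL_2$, so it contains an element with no eigenvalue $1$ on the tensor product.
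  \end{proof}

 \subsection{A special element in the image}

  \begin{lemma}\label{lem:tau}
   After shrinking the disc, there is $\tau \in G_{\QQ^{\mathrm{ab}}}$ whose eigenvalues $\mu_1, \dots, \mu_4$ on $\bT$ lie in $1 + pR$, such that $\mu_1 - 1$ and $\mu_1 - \mu_j$ (for $j > 1$) are units of $R[1/p]$.
  \end{lemma}

  \begin{proof}
   Take $\tau$ with eigenvalues $a^{\pm 1}$ on $M_0$, where $a = 1 + p$. By Hensel's lemma, on a small enough disc its eigenvalues on $\bM$ are $b^{\pm 1}$ with $b \equiv a \bmod p^2 \cO[[W]]$. The eigenvalues $ab$, $a/b$, $b/a$, $1/(ab)$ on $\bT$ are congruent to $1 + 2p$, $1$, $1$, $1 - 2p$ modulo $p^2$.
  \end{proof}

\section{Tame deformations of Euler systems}\label{sect:tame}

 \subsection{Setup}

  In this section $R$, $\bT$ and $(z_m)$ are arbitrary, as in Definition \ref{def:ES}, subject to the following.

  \begin{assumption}\label{ass:tau}
   The rank of $\bT$ is at least $2$. Some $\tau \in G_{\QQ^{\mathrm{ab}}}$ has eigenvalues $\mu = \mu_1, \mu_2, \dots$ on $\bT$, all in $1 + pR$, such that $\mu - 1$ and $\mu - \mu_j$ (for $j > 1$) are units of $R[1/p]$.
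  \end{assumption}

  Thus $\log \mu$ is a unit of $R[1/p]$. Recall that $R$ is a unique factorisation domain and that $R[1/p]$ is Jacobson. The residue field $k(x)$ of a closed point $x$ of $\Spec R[1/p]$ is finite over $\Qp$; we write $\cO_x$ for its ring of integers.

  Let $C$ be a perfect complex of $R$-modules and $z \in H^1(C)$. We call $(C, z)$ \emph{non-degenerate} if the cone of $z : R[-1] \to C$ has torsion cohomology. In that case we define $\lambda(C, z) \in (\Frac R)^\times / R^\times$ by
  \begin{equation}\label{eq:lambda}
   \ord_{\fp} \lambda(C, z) = \len_{\fp} \big( H^1(C) / Rz \big) - \sum_{j \ne 1} (-1)^j \len_{\fp} H^j(C)
  \end{equation}
  for all height one primes $\fp$.

  \begin{lemma}\label{lem:special}
   Let $S$ be one of the variables of $R$. If $(C / S, z)$ is non-degenerate over $R / S$, then $(C, z)$ is non-degenerate, and $\lambda(C, z)$ is a unit at the prime $(S)$ whose reduction is $\lambda(C / S, z)$.
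  \end{lemma}

  \begin{proof}
   Represent the cone by a bounded complex of finite free modules. By Nakayama's lemma it is exact over $R_{(S)}$. Its determinant, which has divisor \eqref{eq:lambda} (see \cite{KM76}), is an alternating product of minors of the differentials. These minors can be chosen non-zero modulo $S$, and their reductions then compute the determinant modulo $S$.
  \end{proof}

 \subsection{Patched Selmer complexes}

  Fix a non-principal ultrafilter on the positive integers $n$; the words ``most $n$'' and all limits in $n$ refer to it. Let $\bG = \prod_n G_{\QQ}$, containing $G_{\QQ}$ diagonally, and let $\bG_\ell = \prod_n G_{\Ql}$. A map from $\bG^j$ to a metrisable profinite set is \emph{admissible} if it has the form $(g_n) \mapsto \lim F_n(g_n)$, with each $F_n$ locally constant on $G_{\QQ}^j$. By taking limits, $\bT$ and $\cyc$ extend to admissible representations of $\bG$.

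  \begin{definition}
   An \emph{ultraprime} is a sequence $q = (q_n)$ of primes outside $\Sigma$ with $\lim q_n = 1$ in $\Zp$, together with a decomposition group at each $q_n$, a Frobenius $\varphi_n$ in it, and a lift $t_n$ of a generator of tame inertia. We put $\varphi_q = (\varphi_n)$ and $t_q = (t_n)$.
  \end{definition}

  Let $\psi_n : G_{\QQ} \to (\ZZ / q_n)^\times \to \Zp / (q_n - 1)$ be the homomorphism sending $t_n$ to $1$. In the limit we get a homomorphism $\psi_q : \bG \to \Zp$. The letter $Q$ denotes a finite set of ultraprimes whose $n$-th terms are distinct for every $n$, and $Q_n$ is the set of these terms.

  \begin{lemma}\label{lem:cheb}
   Let $F$ be an admissible map on $\bG$, and let $g \in \bG$ satisfy $\cyc(g) = 1$. Then there is an ultraprime $q$, disjoint from any given $Q$, with $F(\varphi_q) = F(g)$.
  \end{lemma}

  \begin{proof}
   By Chebotarev's theorem, choose $\varphi_n$ with $F_n(\varphi_n) = F_n(g_n)$ and $\cyc(\varphi_n) \equiv \cyc(g_n) \bmod p^n$.
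  \end{proof}

  Put $R_Q = R[[S_q : q \in Q]]$, with maximal ideal $\fm$. Let $\bT_Q$ be $\bT \otimes_R R_Q$, with the action of $\bG$ twisted by the character $\prod_{q \in Q} \mu^{S_q \psi_q}$. Thus $t_q$ acts on $\bT_Q$ as the scalar $\mu^{S_q} = \exp(S_q \log \mu)$.

  For a finitely generated $R_Q$-module $B$, define $C_Q(B)$ and $C_Q^\perp(B)$ by the cones of \S\ref{sect:complexes}, with coefficients in $\bT_Q \otimes B$ and $\bT_Q^*(1) \otimes B$ respectively, using admissible cochains. For the global terms we require $F_n$ to factor through $G_{\Sigma \cup Q_n}^j$. For the local terms we use the products of the decomposition groups. Write $C_Q = C_Q(R_Q)$ and $C_Q^\perp = C_Q^\perp(R_Q)$. If $B$ is finite, then replacing $\psi_q$ by $\psi_n$ makes $\bT_Q \otimes B$ a $G_{\Sigma \cup Q_n}$-module for most $n$.

  \begin{lemma}\label{lem:perfect}
   The complex $C_Q$ is perfect with flat terms, we have $C_Q(B) = C_Q \otimes B$, and
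   \begin{equation}\label{eq:patched}
    H^j(C_Q(B)) = \varprojlim_r \Big( \text{ultraproduct over $n$ of } H^j\big( C_{\Sigma \cup Q_n}(\bT_Q \otimes B / \fm^r B) \big) \Big).
   \end{equation}
   The same holds for $C_Q^\perp$.
  \end{lemma}

  \begin{proof}
   The $R_Q$-linear functor $B \mapsto C_Q(B)$ is exact, because surjections of profinite groups have continuous sections. This gives the flatness and the formula $C_Q(B) = C_Q \otimes B$.

   For $B$ finite, $C_Q(B)$ is the ultraproduct of the usual complexes. Their cohomology is concentrated in degrees $0$ to $3$ and has order bounded independently of $n$; by d\'evissage it suffices to check this for $B = R_Q / \fm$, where it follows from \eqref{eq:gysin}. A diagonal argument gives $C_Q(B) = \varprojlim_r C_Q(B / \fm^r B)$ in general, and \eqref{eq:patched} follows by finiteness.

   Thus $C_Q$ is a complex of flat, $\fm$-adically complete modules, and $C_Q / \fm$ has finite total cohomology. Lifting a splitting of $C_Q / \fm$ writes $C_Q$ as the sum of a contractible complex and a bounded complex of finite free modules. The proof for $C_Q^\perp$ is the same, using \eqref{eq:PT}.
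  \end{proof}

  Ultraproducts, and inverse limits of finite groups, are exact. So \eqref{eq:gysin} and \eqref{eq:recip} remain true for the patched complexes when an ultraprime $q$ is added to $Q$, with $\varphi = \varphi_q$ and $t = t_q$. Counting orders in \eqref{eq:PT} for $B = \cO_x / p^r$, and letting $r \to \infty$, gives
  \begin{equation}\label{eq:dims}
   \dim H^j(C_Q \otimes k(x)) = \dim H^{3-j}(C_Q^\perp \otimes k(x))
  \end{equation}
  at each closed point $x$ of $\Spec R_Q[1/p]$. Moreover, every $1$-cocycle $y$ of $C_Q(B)$ satisfies
  \begin{equation}\label{eq:commute}
   (t_q - 1)\, y(\varphi_q) = (\varphi_q - 1)\, y(t_q) \qquad \text{for } q \in Q.
  \end{equation}
  To see this we may assume that $M = \bT_Q \otimes B$ is finite. For most $n$, the cocycle gives a homomorphism $G_{\QQ} \to M \rtimes \operatorname{Aut}(M)$ under which inertia at $q_n$ maps to a $p$-group of bounded order. Since $\varphi_n$ acts on tame inertia by the power $q_n \to 1$, the images of $\varphi_n$ and $t_n$ commute for most $n$. This is \eqref{eq:commute}.

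 \subsection{The patched classes}

  Let $m_n$ be the product of the primes in $Q_n$. The twisting character defines maps $R[(\ZZ / m_n)^\times] \to R_Q / \fm^r$ for most $n$. By \eqref{eq:patched}, the images of the classes $z_{m_n}$ define a class $z_Q \in H^1(C_Q)$. We call $Q$ \emph{non-degenerate} if $(C_Q, z_Q)$ is, and then we write $\lambda_Q = \lambda(C_Q, z_Q)$. For $Q = \varnothing$ we recover $\lambda(C_\Sigma(\bT), z_1)$.

  \begin{proposition}\label{prop:extend}
   Suppose that $Q$ is non-degenerate, and let $q$ be a further ultraprime such that $E = \det(1 - \varphi_q \mid \bT_Q)$ is non-zero. Then $Q' = Q \cup \{q\}$ is non-degenerate, and $\lambda_{Q'}$ is a unit at the prime $(S_q)$ whose reduction is $\lambda_Q$.
  \end{proposition}

  \begin{proof}
   The map $\varphi_q - 1$ is injective on $\bT_Q$, and its cokernel has length $\ord_{\fp} E$ at each height one prime $\fp$. By \eqref{eq:gysin}, the complexes $C_Q$ and $C_{Q'} / S_q$ have the same $H^1$, and passing from the first to the second increases $\len_{\fp} H^2 - \len_{\fp} H^3$ by $\ord_{\fp} E$.

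   Since $q_n - 1 \to 0$, the norm relation says that $z_{Q'} \bmod S_q$ is a unit multiple of $E z_Q$. So the first term of \eqref{eq:lambda} also increases by $\ord_{\fp} E$. Hence $\lambda(C_{Q'} / S_q, z_{Q'}) = \lambda_Q$, and Lemma \ref{lem:special} applies.
  \end{proof}

 \subsection{Lowering the dimension}

  For $x \in \Spec R_Q[1/p]$ put $\bV_x = \bT_Q \otimes k(x)$ and $h_Q(x) = \dim H^1(C_Q \otimes k(x))$. Let $U_Q$ be the open set on which $\bV_x$ is absolutely irreducible and
  \begin{equation}\label{eq:U}
   (\bV_x^-)^{\bG_p} = 0, \qquad \big((\bV_x^+)^\dagger\big)^{\bG_p} = 0, \qquad (\bV_x^\dagger)^{\bG_\ell} = 0 \quad \text{for } \ell \in \Sigma - \{p\}.
  \end{equation}
  Let $U_Q^\circ \subseteq U_Q$ be the open subset on which no $S_q$ vanishes. By irreducibility and \eqref{eq:dims}, the fibres of $C_Q$ at closed points of $U_Q$ have no $H^0$ or $H^3$. So locally on $U_Q$ we may represent $C_Q$ by finite free modules in degrees $1$ and $2$.

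  \begin{proposition}\label{prop:step}
   Let $q_1 \in Q$, and let $x \in U_Q^\circ$ be a closed point such that
   \begin{enumerate}[(a)]
    \item $S_{q_1}(x) \in p \Zp$;
    \item some class $y_0 \in H^1(C_Q)$ has non-zero image in $H^1(C_Q \otimes k(x))$;
    \item $H^2(C_Q \otimes k(x)) \ne 0$.
   \end{enumerate}
   Then there is an ultraprime $q$ with $\det(1 - \varphi_q \mid \bT_Q) \ne 0$ and the following property. Put $Q' = Q \cup \{q\}$, and let $x'$ be the point above $x$ with $S_q = 0$. Then $h_{Q'}(\fP) < h_Q(x)$ for every prime $\fP$ of $R_{Q'}$ which specialises to $x'$ and does not contain $S_q$.
  \end{proposition}

  \begin{proof}
   \emph{Step 1: the choice of $q$.} Let $a = S_{q_1}(x)$, which is non-zero, and put $g_0 = \tau^{-a} t_{q_1}$, the power being taken in the pro-$p$ part of the closed group generated by $\tau$. Then $\cyc(g_0) = 1$, and the eigenvalues of $g_0$ on $\bT_Q$ are $\mu^{S_{q_1}} \mu_j^{-a}$. None of these equals $1$ in $R_Q$, since each depends on $S_{q_1}$. At $x$ they become $(\mu / \mu_j)(x)^a$, which equals $1$ only for $j = 1$. So $1$ is a simple eigenvalue of $g_0$ on both $\bV_x$ and $\bV_x^\dagger$.

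   By (c) and \eqref{eq:dims} there is a non-zero class $y' \in H^1(C_Q^\perp \otimes k(x))$. The local terms of $C_Q$ and $C_Q^\perp$ have no $H^0$ at $x$. At the primes in $\Sigma$ this is \eqref{eq:U}, and at those in $Q$ it holds because $t_q$ acts by a scalar different from $1$. Hence $y_0$ and $y'$ give non-zero classes in $H^1(\bG, \bV_x)$ and $H^1(\bG, \bV_x^\dagger)$. We fix cocycles representing them.

   Let $\bH$ be the kernel of the action of $\bG$ on $\bT_Q \oplus \Zp(1)$. The element $t_{q_1}$ is central in $\bG / \bH$ and acts on $\bV_x$ and $\bV_x^\dagger$ by scalars different from $1$. So $H^1(\bG / \bH, -)$ vanishes for both modules, and $y_0$ and $y'$ restrict to non-zero homomorphisms on $\bH$. Their images are $\bG$-stable, so by irreducibility they span $\bV_x$ and $\bV_x^\dagger$. Therefore each of the conditions
   \[ y_0(g) \in (g_0 - 1) \bV_x, \qquad y'(g) \in (g_0 - 1) \bV_x^\dagger \]
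   cuts out of $g_0 \bH$ at most one coset of a subgroup of infinite index in $\bH$. Choose $g \in g_0 \bH$ satisfying neither. By Lemma \ref{lem:cheb} there is $q$ such that $\varphi = \varphi_q$ acts on $\bT_Q$ as $g_0$ does, and
   \begin{equation}\label{eq:choice}
    y_0(\varphi) \notin (\varphi - 1) \bV_x, \qquad y'(\varphi) \notin (\varphi - 1) \bV_x^\dagger.
   \end{equation}
   Write $t = t_q$ and $S = S_q$.

   \emph{Step 2: we have $h_{Q'}(x') = h_Q(x)$.} If $y \in H^1(C_{Q'} \otimes k(x'))$, then $y(t)$ lies in the line $\bV_x^{\varphi = 1}$. The dual line $\bV_x^\dagger / (\varphi - 1)$ is spanned by $y'(\varphi)$. So $y(t) = 0$ by \eqref{eq:recip}, and the claim follows from \eqref{eq:gysin}.

   \emph{Step 3: the dimension drops.} Let $B$ be the localisation of $R_{Q'} / \fP$ at $x'$. It is a domain in which $S \ne 0$. Since $x' \in U_{Q'}$, the complex $C_{Q'} \otimes B$ is represented by a minimal complex of free modules in degrees $1$ and $2$, whose first term has rank $h_Q(x)$.

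   Suppose that $h_{Q'}(\fP) \ge h_Q(x)$. Then the differential of this minimal complex is zero, so the map $H^1(C_{Q'} \otimes B) \to H^1(C_{Q'} \otimes B / S)$ is surjective. Hence there is a cocycle $y$ with values in $\bT_{Q'} \otimes B$ such that $y \equiv y_0 \bmod S$. As $y_0$ is unramified at $q$, we have $y(t) = S w$ for some $w \in \bT_{Q'} \otimes B$. Also $t - 1$ acts as $\mu^S - 1 = S u$, where $u$ is a unit of $B$. Cancelling $S$ in \eqref{eq:commute} gives
   \[ u\, y(\varphi) = (\varphi - 1) w. \]
   Reducing at $x'$ contradicts \eqref{eq:choice}.
  \end{proof}

 \subsection{Absence of poles}

  \begin{lemma}\label{lem:points}
   Let $Z \subset \Spec R_Q[1/p]$ be an irreducible divisor, and $S$ one of the variables. If $Z$ contains a closed point at which $S$ takes a value in $p \Zp$, then such points are Zariski-dense in $Z$.
  \end{lemma}

  \begin{proof}
   Let $F \in R_Q$ be an irreducible equation for $Z$. For $a \in p \Zp$ let $F_a$ be its restriction to $S = a$. If some $F_a$ is zero, then $Z = \{S = a\}$ and we are done.

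   A non-zero power series over $\cO$ remains a non-unit after inverting $p$ exactly when some coefficient has smaller valuation than the constant term. This holds for one $F_a$, and hence for all nearby $a$. So infinitely many of the disjoint sets $Z \cap \{S = a\}$ are non-empty. Each has codimension one in $Z$, so no proper closed subset contains them all.
  \end{proof}

  \begin{theorem}\label{thm:nopoles}
   Suppose that $\varnothing$ is non-degenerate, and let $q_1$ be an ultraprime with $\det(1 - \varphi_{q_1} \mid \bT) \ne 0$. Then $\lambda_{\{q_1\}}$ is regular at $(x, 0)$ for every closed point $x \in U_\varnothing$.
  \end{theorem}

  \begin{proof}
   Consider pairs $(Q, Z)$ in which $Q \ni q_1$ is non-degenerate, and $Z$ is an irreducible component of the polar divisor of $\lambda_Q$ which meets $U_Q^\circ$ and contains a closed point with $S_{q_1} \in p \Zp$. If the theorem fails, then such a pair exists. Indeed, a polar component of $\lambda_{\{q_1\}}$ through $(x, 0)$ meets $U_{\{q_1\}}$, and it differs from $\{S_{q_1} = 0\}$ by Proposition \ref{prop:extend}.

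   Choose a pair for which $h_Q(\fp)$ is minimal, where $\fp$ is the generic point of $Z$. Over the discrete valuation ring $(R_Q)_{\fp}$, the module $H^1(C_Q)_{\fp}$ has rank one and is the kernel of a map of free modules. So some $y_0 \in H^1(C_Q)$ is non-zero in the fibre at $\fp$, and hence in the fibres over a dense open subset of $Z$. Since $Z$ is polar, \eqref{eq:lambda} gives $H^2(C_Q)_{\fp} \ne 0$, so the fibres over $Z \cap U_Q$ have $H^2 \ne 0$. By Lemma \ref{lem:points} there is therefore a closed point $x_1 \in Z \cap U_Q^\circ$ which satisfies (a), (b) and (c) of Proposition \ref{prop:step}, with $h_Q(x_1) = h_Q(\fp)$. Let $q$, $Q'$ and $x_1'$ be given by that proposition.

   The function $\lambda_{Q'}$ restricts to $\lambda_Q$, so it is not regular at $x_1'$. Let $Z'$ be a polar component through $x_1'$. By Proposition \ref{prop:extend} it is not $\{S_q = 0\}$. It contains $x_1'$, which lies in $U_{Q'}$ and at which the variables indexed by $Q$ are non-zero, so it meets $U_{Q'}^\circ$. Thus $(Q', Z')$ is again a pair of the above kind. By Proposition \ref{prop:step} it contradicts minimality.
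  \end{proof}

\section{Bounding the Selmer group}

 We return to the module $\bT$ of \S\ref{sect:classes}, which satisfies Assumption \ref{ass:tau} by Lemma \ref{lem:tau}. By \eqref{eq:split},
 \[ \bar C_i \coloneqq C_\Sigma(\bT / W) = \Cad_i \oplus \Ctr_i. \]
 Here $\Cad_i$ is the Selmer complex of $T \otimes \Lambda(\eta_i)$ with local condition $\sF^1 T$, and $\Ctr_i = C^\bullet(G_\Sigma, \Lambda(\eta_i))$. Since $V$ is absolutely irreducible, the localisation of $\Cad_i$ at any $\sigma$ is represented by free modules in degrees $1$ and $2$. The same is true of $\Ctr_i$ at any $\sigma \ne 1$.

 \subsection{The trivial character}

  We use the following theorem, which goes back to \cite{Fla92, TW95, DFG04}. It holds for every non-CM newform of weight at least $2$ and every $p$ \cite[Theorem B]{NT23}.

  \begin{theorem}\label{thm:BK}
   The Bloch--Kato Selmer group $H^1_{\mathrm{f}}(\QQ, V)$ is zero.
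  \end{theorem}

  \begin{corollary}\label{cor:trivial}
   The module $H^2(\Cad_0)$ vanishes at $\sigma = 1$, and $H^1(\Cad_0)$ has rank one.
  \end{corollary}

  \begin{proof}
   The fibre of $\Cad_0$ at $\sigma = 1$ is $C_\Sigma(V)$, with $V^+ = \sF^1 V$. The Euler characteristic formulae give $\dim H^1 - \dim H^2 = 2 - 1 = 1$. So it suffices to show that $\dim H^1 \le 1$.

   By \eqref{eq:graded}, this $H^1$ injects into $H^1(G_\Sigma, V)$, and $H^2(\Qp, V^+) = 0$. Exactly one Hodge--Tate weight of $V^+$ is positive, so $H^1_{\mathrm{f}}(\Qp, V^+)$ has codimension one in $H^1(\Qp, V^+)$. For $\ell \mid N$ we have $H^0(\Ql, V(1)) = 0$ by Lemma \ref{lem:good}, so $H^1(\Ql, V) = H^1_{\mathrm{f}}(\Ql, V)$. Thus a subspace of codimension at most one lies in $H^1_{\mathrm{f}}(\QQ, V) = 0$.
  \end{proof}

 \subsection{A first Selmer group bound}

  \begin{proposition}\label{prop:first}
   The module $X$ is torsion, and $(\bar C_i, \bar z)$ is non-degenerate for $i = 0, 1$. With $\bar\lambda_i = \lambda(\bar C_i, \bar z)$, we have
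   \begin{align}
    \len_\sigma X &\le \ord_\sigma \Col_0(\bar z) && \text{for } \sigma = 1, \label{eq:boundtriv} \\
    \len_\sigma X &\le \ord_\sigma \Col_i(\bar z) - \ord_\sigma \bar\lambda_i && \text{for } \sigma \ne 1 \text{ and } i = 0, 1. \label{eq:bound}
   \end{align}
  \end{proposition}

  \begin{proof}
   By Iwasawa's weak Leopoldt theorem for $\QQ(\mu_{p^\infty})$, the module $H^2(\Ctr_i)$ is torsion and $H^1(\Ctr_i)$ has rank $i$.

   \emph{The case $i = 0$.} Non-degeneracy follows from Corollary \ref{cor:trivial}, since $\Col_0(\bar z) \ne 0$. Let $\Cst$ be the Selmer complex of $T \otimes \Lambda(\eta_0)$ with local condition $\sF^2 T$. By \eqref{eq:PT} and Shapiro's lemma, $X$ embeds in $H^2(\Cst)$. There is an exact triangle
   \[ \Cst \to \Cad_0 \to C^\bullet(\Qp, \Lambda(\eta_0)). \]
   Over $\Frac \Lambda$, each of the last two terms has one-dimensional cohomology, in degree $1$. The component of $\bar z$ in $H^1(\Ctr_0)$ is torsion and so is killed by $\Col_0$; hence the map between these two terms is non-zero. It follows that $\Cst$ has torsion cohomology, and that $X$ is torsion.

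   Let $y$ be a basis of $H^1(\Cad_0)$ localised at $\sigma$, and let $by$ be the component of $\bar z$ in this module. By \eqref{eq:coleman}, the quotient of $H^1(\Qp, \Lambda(\eta_0))$ by the image of $y$ has length $\ord_\sigma \Col_0(y)$. So the triangle gives
   \[ \len_\sigma X \le \ord_\sigma \Col_0(y) + \len_\sigma H^2(\Cad_0) = \ord_\sigma \Col_0(\bar z) - \big( \ord_\sigma b - \len_\sigma H^2(\Cad_0) \big). \]
   For $\sigma = 1$ the bracket is non-negative, by Corollary \ref{cor:trivial}. For $\sigma \ne 1$ the module $H^1(\Ctr_0)$ vanishes at $\sigma$, so the bracket is at least $\ord_\sigma \bar\lambda_0$.

   \emph{The case $i = 1$.} The complex dual to the fibre of $\Cad_1$ at $\sigma$, in the sense of \eqref{eq:PT}, differs from the fibre of $\Cst$ by the complexes $C^\bullet(\Ql, V \otimes \sigma^{-1})$ for $\ell \mid N$. All of these are acyclic for almost all $\sigma$. So $\Cad_1$ has torsion cohomology, and non-degeneracy follows from $\Col_1(\bar z) \ne 0$.

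   Let $\Lambda^\vee$ be the Pontryagin dual of $\Lambda$. By Shapiro's lemma, the Selmer group is a subquotient of $H^1(\Cad_1 \otimes \Lambda^\vee)$; we have only forgotten the conditions at $\ell \mid N$. At $\sigma$, the complex $\Cad_1$ is given by a square matrix with cokernel $H^2(\Cad_1)$, and $X$ is a subquotient of the cokernel of its transpose. For $\sigma \ne 1$, write $\bar z = by$ with $y$ a basis of $H^1(\bar C_1)$ at $\sigma$. Then
   \[ \len_\sigma X \le \len_\sigma H^2(\Cad_1) \le \ord_\sigma b - \ord_\sigma \bar\lambda_1, \]
   and $\ord_\sigma b \le \ord_\sigma \Col_1(\bar z)$ because $\Col_1(y)$ has no pole at $\sigma$.
  \end{proof}

 \subsection{Specialising to $f \otimes f$}

  Fix distinct primes $c, d \nmid 6Np$ such that $c$ generates $\Gamma$.

  \begin{proposition}\label{prop:regular}
   If $\sigma \ne 1$ is $i$-good, then $\ord_\sigma \bar\lambda_i \ge \ord_\sigma e_i$.
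  \end{proposition}

  \begin{proof}
   By Proposition \ref{prop:first} and Lemma \ref{lem:special}, the set $\varnothing$ is non-degenerate for both Euler systems ${}_c z$ and ${}_d z$. Write ${}_c \lambda_Q$ and ${}_d \lambda_Q$ for the associated functions. The quotient $\lambda' = {}_c \lambda_\varnothing / (1 - \theta(c))$ is a unit at $(W)$ and reduces to $\bar\lambda_i / e_i$. It suffices to show that $\lambda'$ is regular at the point $(\sigma, W = 0)$.

   We first show that $\lambda'$ is regular at every closed point $x \in U_\varnothing$. By Lemmas \ref{lem:dense} and \ref{lem:cheb} there is an ultraprime $q$ with $\det(1 - \varphi_q \mid \bT) \ne 0$, such that $\varphi_q$ fixes the $p$-power roots of $c$ and moves the $p$-th roots of $d$. By Kummer theory, $\lim \psi_n(c) = 0$, while $\delta = \lim \psi_n(d)$ is non-zero. So \eqref{eq:cd} gives, up to a unit,
   \[ \frac{{}_c \lambda_{\{q\}}}{1 - \theta(c)} = \frac{{}_d \lambda_{\{q\}}}{1 - \theta(d) \mu^{-2 \delta S_q}}. \]
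   Both numerators are regular at $(x, 0)$, by Theorem \ref{thm:nopoles}. The denominators are coprime after inverting $p$: the first lies in $R$, and the coefficient of $S_q$ in the second is a unit of $R[1/p]$. So the quotient is regular at $(x, 0)$. Setting $S_q = 0$ shows that $\lambda'$ is regular at $x$.

   Now suppose that a polar component of $\lambda'$ passes through $(\sigma, 0)$, and let $\fp$ be its generic point. Since $\fp \ne (W)$, we have $\fp \cap \cO[[W]] = 0$. So $\bV_{\fp}$ is absolutely irreducible, by Lemma \ref{lem:dense}. The conditions \eqref{eq:U} hold at $(\sigma, 0)$. At $\ell \mid N$ this is the definition of $i$-good, and at $p$ it follows from \eqref{eq:graded} and the fact that $\eta_{i, \sigma} \ne \cyc$. These conditions are open, so they hold at $\fp$. Hence the component contains a closed point of $U_\varnothing$, which is a contradiction.
  \end{proof}

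  \begin{remark}
   The second prime $d$ is needed only for $p = 3$. If $p \ge 5$ we can take $c^2 \not\equiv 1 \bmod p$, and then $e_i$ has no zero at any $\sigma \ne 1$.
  \end{remark}

 \subsection{Conclusion}

  \begin{proof}[Proof of Theorem \ref{thm:main}]
   The module $X$ is torsion by Proposition \ref{prop:first}. It remains to show that $\len_\sigma X \le \ord_\sigma \cL$ for every $\sigma$.

   The trivial character is $0$-good, and $e_0$ has a simple zero there because $c$ generates $\Gamma$. So for $\sigma = 1$ the inequality follows from \eqref{eq:boundtriv} and Corollary \ref{cor:ERL}.

   If $\sigma \ne 1$, use Lemma \ref{lem:good} to choose $i$ such that $\sigma$ is $i$-good. Then \eqref{eq:bound}, Proposition \ref{prop:regular} and Corollary \ref{cor:ERL} give
   \[ \len_\sigma X \le \ord_\sigma \Col_i(\bar z) - \ord_\sigma e_i = \ord_\sigma \cL. \qedhere \]
  \end{proof}

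\end{document}
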